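\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Bar}{\mathcal{B}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Well-posedness and Barenblatt asymptotics for the higher-order
porous medium equation with measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation $\partial_t u+(-\Delta)^k(|u|^{m-1}u)=0$ in $\R^N$,
$m>1$, with a finite signed measure as initial datum. For $k\ge2$, there is
no comparison principle, and conservation of mass does not bound the $L^1$
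norm. In dimensions $N\le 2k$, we prove existence and uniqueness of weak
solutions, and we show that every solution converges in $L^1$ to a unique,
compactly supported, self-similar solution of the same mass. For the
fourth-order equation, this covers $N\le4$ and extends the one-dimensional
source-type solutions of Bernis and McLeod. Existence, a uniform $L^1$ bound,
and the sharp rates of decay and spreading are obtained in the larger range
$N<6k(m+1)/(m+3)$. The proofs rest on the gradient flow structure in
$H^{-k}$. Its energy identity is localized in space and combined with Hardy's
inequality in time, which makes it applicable to data that do not belong to
$H^{-k}$.
\end{abstract}

\noindent\textit{Keywords:} higher-order porous medium equation, measure data,
uniqueness, self-similar solutions, long-time behavior, gradient flows

\section{Introduction}

Nonlinear diffusion of porous medium type arises in gas filtration,
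groundwater flow and heat transfer. Its theory is organized around the
Barenblatt solution, which starts from a point mass, has compact support, and
describes the long-time behavior of all solutions with finite mass. Models of
lubrication and phase separation lead to degenerate diffusion of higher order.
There, the order structure behind the classical theory is lost, and it is a
basic question how much of the theory survives.

The direct higher-order counterpart of the classical model is
\begin{equation}\label{eq:intro}
 \partial_t u+(-\Delta)^k\big(|u|^{m-1}u\big)=0
 \qquad\text{in }\R^N\times(0,\infty),\qquad m>1.
\end{equation}
For $k=2$, it is known as the fourth-order porous medium equation. It shares
conservation of mass, finite propagation and a two-parameter scaling group
with the case $k=1$. However, for $k\ge2$, non-negative data do not produce
non-negative solutions.

We address three questions. Is the $L^1$ norm of a solution controlled by that
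of its datum? Does a measure, and in particular a point mass, determine a
unique solution? Does the solution issuing from a point mass attract all
solutions of the same mass? We answer all three in the affirmative for
$N\le2k$ and every $m>1$. We answer the first one in the larger range
$N<6k(m+1)/(m+3)$. For $k=2$, these ranges are $N\le4$ and at least $N\le6$,
respectively; the latter extends to $N\le11$ when $m>21$.

For $k=1$, the answers are classical in all dimensions. We refer to
Pierre~\cite{Pierre} for uniqueness with measure data, to B\'enilan, Crandall
and Pierre~\cite{BCP} for optimal local estimates, to Friedman and
Kamin~\cite{FK} and Kamin and V\'azquez~\cite{KV} for the long-time behavior,
and to the monograph~\cite{Vazquez}. These works use comparison or $L^1$
contraction.

For $k\ge2$, well-posedness with finite-energy data follows from the theory of
monotone operators~\cite{Lions,Brezis73}, see also~\cite{BernisMA}. Finite
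propagation for higher-order degenerate equations has been established by
local energy methods, e.g., by Bernis~\cite{Bernis86} and by Andreucci and
Tedeev~\cite{AT}. Closest to our results are the works of
Bernis~\cite{Bernis88} and Bernis and McLeod~\cite{BM}. For $k=2$ and $N=1$,
they prove existence and uniqueness of the source-type solution and show that
it oscillates near its interface. Galaktionov~\cite{Gal08} describes further
one-dimensional similarity solutions by branching from $m=1$, and discusses
their role as long-time patterns; see also~\cite{Gal09}. To our knowledge, no
$L^1$ bound for general data has been available for $k\ge2$, nor has attraction
by a source-type solution been proved for $N\ge2$.

Our starting point is that~\eqref{eq:intro} is a gradient flow in a negative
Sobolev space, a viewpoint that goes back to Lions~\cite{Lions} and
Brezis~\cite{Brezis71}. We write the associated energy identity in terms of
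the time-integrated potential, as in the uniqueness proof of Oleinik,
Kalashnikov and Chzhou~\cite{OKC}. If $N<2k$, then measures lie in $H^{-k}$,
and existence and uniqueness are within reach of these standard tools; we claim
little novelty for that part alone. Two obstacles remain. The $H^{-k}$ norm
does not control the $L^1$ norm, and it is infinite for a point mass when
$N\ge2k$. We remove the second obstacle by weighting the identity with a power
of time and absorbing the resulting term through Hardy's inequality. We remove
the first by localizing this estimate and iterating it over dyadic balls, down
to a radius determined by a growth condition of the type used in~\cite{BCP}. A
covering argument then yields an $L^1$ domain of dependence inequality, which
replaces the comparison principle. The long-time behavior follows by the
rescaling method of~\cite{FK,KV}.

Section~\ref{sec:model} introduces the problem and the notion of weak
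solution. Existence and the a priori bounds are proved in
Section~\ref{sec:existence}. Section~\ref{sec:uniqueness} treats uniqueness
and the long-time behavior, and Section~\ref{sec:conclusion} lists what
remains open.

\section{The equation and its variational formulation}\label{sec:model}

Throughout, $N,k\ge1$ are integers and $m>1$. We set
\[
 L:=(-\Delta)^k,\qquad \phi(s):=|s|^{m-1}s,\qquad
 p:=m+1,\qquad p':=\frac{m+1}{m}\in(1,2).
\]

\subsection{The free energy and the Cauchy problem}
The free energy is $\frac1p\int_{\R^N}|u|^p\,dx$. Its variational derivative
is the potential $v:=\phi(u)$, which satisfies $|v|^{p'}=|u|^p=uv$. Given a
finite signed measure $\mu$, we seek $u$ such that
\begin{equation}\label{eq:model}
 \partial_t u+Lv=0\quad\text{in }\R^N\times(0,\infty),\qquad u(0)=\mu .
\end{equation}

\subsection{Scaling}
We use the exponents
\[
 \beta:=\frac1{N(m-1)+2k},\qquad \alpha:=N\beta,\qquad
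 \kappa:=N+\frac{2k}{m-1}=\frac1{(m-1)\beta}.
\]
They satisfy $\alpha(m-1)=1-2k\beta<1$ and $\alpha m-1=(N-2k)\beta$. If $u$
solves~\eqref{eq:model}, $x_0\in\R^N$ and $R,T>0$, then
\begin{equation}\label{eq:scaling}
 \tilde u(x,t):=\Big(\frac{T}{R^{2k}}\Big)^{\frac1{m-1}}u(x_0+Rx,Tt)
\end{equation}
solves~\eqref{eq:model} with the datum
$\tilde\mu(\Omega)=T^{\frac1{m-1}}R^{-\kappa}\mu(x_0+R\Omega)$. The choice
$T=R^{1/\beta}$ preserves the mass.

\subsection{Functional analysis notation}
We write $\|\cdot\|_q$ for the norm of $L^q=L^q(\R^N)$, $|\mu|$ for the total
variation measure, and $\|\mu\|:=|\mu|(\R^N)$. Balls $B_r(x)$ are open, and
$B_r:=B_r(0)$. The tensor of all derivatives of order $k$ is denoted by $D^k$,
so that $\langle Lv,\zeta\rangle=\int D^kv:D^k\zeta\,dx$. Unless stated
otherwise, constants depend only on $N,k,m$ and on their subscripts. Since
$p'<2$, the Hausdorff--Young inequality gives
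\begin{equation}\label{eq:Hk}
 \|v\|_{H^k}\le C\big(\|v\|_{p'}+\|D^kv\|_2\big).
\end{equation}
We let $\mathcal Q$ denote the following range of exponents:
\[
 \mathcal Q:=[1,\infty]\ \text{ if }N<2k,\qquad
 \mathcal Q:=[1,\infty)\ \text{ if }N=2k,\qquad
 \mathcal Q:=\Big[1,\frac{2mN}{N-2k}\Big)\ \text{ if }N>2k.
\]
Note that $[1,p]\subset\mathcal Q$. By Sobolev embedding, bounds for $u$ in
$L^1$ and for $\phi(u)$ in $H^k$ bound $u$ in $L^q$ for every
$q\in\mathcal Q$. If $N<2k$, they also bound a H\"older norm of $u$.

We need two standard results. The first is contained in
\cite[Theorems 3.1, 3.2 and 3.6]{Brezis73}.

\begin{lemma}[Convex gradient flows]\label{lem:brezis}
Let $X$ be a Hilbert space, and let $J:X\to[0,\infty]$ be convex and lower
semicontinuous with $J(0)<\infty$. Then there is
$w\in H^1_{\rm loc}([0,\infty);X)$ with $w(0)=0$ and $-w'\in\partial J(w)$
a.e. The set $\partial J(w(t))$ is non-empty for every $t>0$, the norm of its
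minimal element is non-increasing in $t$, and
$J(w(t))+\int_s^t\|w'\|_X^2\,d\tau=J(w(s))$ for $0\le s\le t$.
\end{lemma}

\begin{lemma}[Interior estimates]\label{lem:interior}
For every $\eps>0$, all smooth $z$, and all $v\in H^k(B_2)$,
\begin{align}
 \|z\|_{W^{2k-1,p}(B_{3/2})}&\le\eps\|Lz\|_{L^p(B_{7/4})}
   +C_\eps\|z\|_{L^1(B_{7/4})},\label{eq:int1}\\
 \|v\|_{H^{k-1}(B_2)}&\le\eps\|D^kv\|_{L^2(B_2)}
   +C_\eps\|v\|_{L^{p'}(B_2)}.\label{eq:int2}
\end{align}
\end{lemma}
\begin{proof}
In $B_{7/4}$, write $z$ as the potential of $1_{B_{7/4}}Lz$ plus a
polyharmonic function. The Calder\'on--Zygmund inequality~\cite{Stein} and the
interior estimates for polyharmonic functions give
$\|z\|_{W^{2k,p}(B_{3/2})}\le C(\|Lz\|_{L^p(B_{7/4})}+\|z\|_{L^1(B_{7/4})})$.
Both claims now follow from compact Sobolev embeddings and Ehrling's lemma.
\end{proof}

\subsection{Variational equations}

\begin{definition}[Weak solution]\label{def:weak}
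A function $u$ is a weak solution with datum $\mu$ if
\[
 u\in L^\infty(0,T;L^1)\cap L^p(\tau,T;L^p)\qquad\text{for all }0<\tau<T<\infty,
\]
the equation $\partial_tu+L\phi(u)=0$ holds in
$\mathcal D'(\R^N\times(0,\infty))$, and $u(t)\to\mu$ in $\mathcal D'(\R^N)$
as $t\to0$.
\end{definition}

Here and below, we use the representative that is continuous in time with
values in $\mathcal D'(\R^N)$. It satisfies $u(t)=u(s)-L\int_s^tv\,d\tau$ for
all $0<s<t$.

\begin{remark}
The definition imposes no sign, no derivative bound, no condition on the
support, and no rate at which the energy may blow up as $t\to0$.
\end{remark}

\section{Existence of solutions and a priori bounds}\label{sec:existence}

\subsection{Statement of the main existence result}

\begin{theorem}[Existence and $L^1$ theory]\label{thm:existence}
Assume the following:
\begin{itemize}
\item[(A1)] The dimension satisfies $N<6k\,\dfrac{m+1}{m+3}$. This holds for
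every $m>1$ if $N\le3k$.
\item[(A2)] The datum $\mu$ is a finite signed measure, with mass
$M:=\mu(\R^N)$.
\end{itemize}
Then there exists a weak solution with datum $\mu$. If $\mu=0$, the only one
is $u=0$. Otherwise, set $\ell(t):=(\|\mu\|^{m-1}t)^\beta$. Every weak solution
satisfies $\int u(t)\,dx=M$ and
\begin{align}
 \int_\Omega|u(t)|\,dx&\le C\,|\mu|\big(\Omega+B_{C\ell(t)}\big),
   \label{eq:dependence}\\
 \|u(t)\|_q&\le C_q\,\|\mu\|\,\ell(t)^{-N(1-1/q)}\label{eq:smoothing}
\end{align}
for all $t>0$, all Borel sets $\Omega\subset\R^N$, and all $q\in\mathcal Q$.
In particular,
\[
 \|u(t)\|_1\le C\|\mu\|
 \qquad\text{and}\qquad
 \supp u(t)\subset\supp\mu+\overline{B}_{C\ell(t)} .
\]
\end{theorem}

\subsection{Structure of the proof}
We proceed in four steps.
\begin{enumerate}
\item We construct the gradient flow for data in $L^p$ and show that weak
solutions follow it for positive times, cf.\ Section~\ref{sec:flow}.
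\item We prove two local estimates on the unit scale, cf.\
Section~\ref{sec:local}.
\item We iterate them over scales and derive
\eqref{eq:dependence}--\eqref{eq:smoothing} by a covering argument, cf.\
Section~\ref{sec:apriori}.
\item We pass from mollified data to measures, cf.\ Section~\ref{sec:limit}.
\end{enumerate}

\begin{remark}[Role of the dimension]
Assumption (A1) is equivalent to $\alpha m-1<2/(3m+1)$. We can therefore fix,
once and for all, an exponent $\gamma=\gamma(N,k,m)$ with
\begin{equation}\label{eq:gamma}
 \max\{0,\alpha m-1\}<\gamma<\frac2{3m+1}.
\end{equation}
The lower bound makes $t^{\gamma-\alpha m}$ integrable at zero, where
$t^{-\alpha m}$ is the energy of a spreading point mass. The upper bound gives
\begin{equation}\label{eq:theta}
 \gamma m<1\qquad\text{and}\qquad
 \theta:=\frac{\gamma(m+1)}{2(1-\gamma m)}<1 .
\end{equation}
Assumptions (A1) and (A2) are in force for the rest of this section.
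\end{remark}

\subsection{The gradient flow for finite-energy data}\label{sec:flow}

We begin with a uniqueness criterion. It allows the energy to blow up like
$1/t$, which will be needed for $N=2k$.

\begin{lemma}[Uniqueness criterion]\label{lem:unique}
Let $u_1,u_2\in L^p(\tau,T;L^p)$ for all $\tau\in(0,T)$. Suppose that, for
some $K$,
\begin{equation}\label{eq:crit}
 \int_0^t\|u_i(s)\|_p^m\,ds\le Kt^{1/p}\qquad(0<t<T,\ i=1,2),
\end{equation}
and that $u_1(t)-u_2(t)=-L\int_0^t(\phi(u_1)-\phi(u_2))\,ds$. Then $u_1=u_2$.
Condition~\eqref{eq:crit} holds if $u_i\in L^p(0,T;L^p)$, and also if
$t\|u_i(t)\|_p^p$ is bounded.
\end{lemma}
\begin{proof}
Set $w:=u_1-u_2$, $h:=\phi(u_1)-\phi(u_2)$ and $z(t):=\int_0^th\,ds$. Then
$w=-Lz$ and $\|z(t)\|_{p'}\le2Kt^{1/p}$. Let the subscript $\delta$ denote
mollification in $x$. Since $p'<2$, we have $z_\delta\in W^{1,1}(0,T;H^j)$ for
every $j$. The non-negative function
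$Y_\delta:=\|D^kz_\delta\|_2^2=-\int w_\delta z_\delta\,dx$ satisfies
$Y_\delta'=-2\int w_\delta h_\delta\,dx$. We integrate over $(s,T)$, drop
$Y_\delta(T)$, and let $\delta\to0$. As $wh\ge2^{1-m}|w|^p$, this gives
\begin{equation}\label{eq:unique}
 \int_s^T\|w\|_p^p\,dt\le C\|w(s)\|_p\|z(s)\|_{p'}
 \le CK\big(s\|w(s)\|_p^p\big)^{1/p}\qquad\text{for a.e. }s.
\end{equation}
By~\eqref{eq:crit}, every interval $(t/2,t)$ contains a set of positive measure
on which $s\|w(s)\|_p^p\le C_K$. Hence~\eqref{eq:unique} shows that
$w\in L^p(0,T;L^p)$. Since $1/s$ is not integrable at zero, the essential lower
limit of $s\|w(s)\|_p^p$ as $s\to0$ must then vanish.
Using~\eqref{eq:unique} again, we find $w=0$. The last assertion follows from
H\"older's inequality and from $1-m/p=1/p$, respectively.
\end{proof}

\begin{lemma}[Finite-energy solutions]\label{lem:flow}
For $u_0\in L^p$, there is a unique $u\in C([0,\infty);L^p)$ with
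$u(t)=u_0-L\int_0^tv\,ds$. We write $u(t)=S(t)u_0$. It has the following
properties.
\begin{itemize}
\item[(i)] For $0\le s\le t$, we have
$\frac1p\|u(t)\|_p^p+\int_s^t\|D^kv\|_2^2\,d\tau=\frac1p\|u(s)\|_p^p$.
\item[(ii)] For every $t>0$, we have $v(t)\in H^k$ and
$\|D^kv(t)\|_2^2\le\frac{2}{pt}\|u(t/2)\|_p^p$.
\item[(iii)] For $\eta\in C_c^\infty(\R^N)$, the function
$\int\eta^2|u|^p\,dx$ is locally Lipschitz on $(0,\infty)$, with derivative
$-p\int D^kv:D^k(\eta^2v)\,dx$.
\end{itemize}
\end{lemma}
\begin{proof}
Uniqueness follows from Lemma~\ref{lem:unique}. Let $X$ be the Hilbert space of
tempered distributions $w$ with $\hat w\in L^1_{\rm loc}$ and
$\|w\|_X:=\||\xi|^{-k}\hat w\|_2<\infty$. It embeds continuously in $H^{-k}$.
Define $J(w):=\frac1p\|u_0+w\|_p^p$ if $w\in L^p$, and $J(w):=\infty$
otherwise. This functional is convex and lower semicontinuous on $X$.

Let $g\in\partial J(w)$ and $\zeta\in C_c^\infty$. Differentiating $J$ in the
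direction $L\zeta\in X\cap L^p$ gives
$\int\phi(u_0+w)L\zeta\,dx=(g,L\zeta)_X=\langle g,\zeta\rangle$. Thus
$g=L\phi(u_0+w)$ and $\|g\|_X=\|D^k\phi(u_0+w)\|_2$. Lemma~\ref{lem:brezis}
now provides a solution $u=u_0+w$ satisfying (i), for which $\|D^kv(t)\|_2$ is
finite and non-increasing for $t>0$. Together with~\eqref{eq:Hk}, this
gives (ii). The map $t\mapsto u(t)\in L^p$ is weakly continuous with continuous
norm, and hence continuous.

For (iii), set $e(t):=\frac1p\int\eta^2|u(t)|^p\,dx$. By convexity,
\[
 \langle u(t)-u(s),\eta^2v(s)\rangle\le e(t)-e(s)
 \le\langle u(t)-u(s),\eta^2v(t)\rangle .
\]
On $(0,\infty)$, the function $w$ is locally Lipschitz in $H^{-k}$ and $v$ is
locally bounded in $H^k$. Hence $e$ is locally Lipschitz. Dividing the first
inequality by $t-s$ and letting $t\to s$ from both sides identifies $e'(s)$ for
a.e.\ $s$.
\end{proof}

We say that $u$ is \emph{regular} if $u(\tau)\in L^p$ and
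$u(\tau+t)=S(t)u(\tau)$ for all $\tau,t>0$. Every weak solution is regular.
Indeed, $u(\tau)\in L^p$ for a.e.\ $\tau$, and for such $\tau$,
Lemma~\ref{lem:unique} identifies $u(\tau+\cdot)$ with $S(\cdot)u(\tau)$. The
semigroup property of $S$ extends this to all $\tau>0$.

We say that $u$ is \emph{admissible with datum $\mu$} if it is regular,
$u(t)\to\mu$ in $\mathcal D'$ as $t\to0$, and
$\int_0^1t^\gamma\|u\|_p^p\,dt<\infty$. This class is invariant
under~\eqref{eq:scaling}, and it contains $S(\cdot)u_0$ for
$u_0\in L^1\cap L^p$. Since $\gamma m<1$, H\"older's inequality gives, for any
function $g\ge0$,
\begin{equation}\label{eq:holder}
 \int_0^1g\,dt\le C\Big(\int_0^1t^\gamma g^{p'}\,dt\Big)^{1/p'} .
\end{equation}
An admissible solution therefore satisfies $v\in L^1(0,1;L^{p'})$ and
$u(t)=\mu-L\int_0^tv\,ds$. Its energy is non-increasing, so that
$t^{1+\gamma}\|u(t)\|_p^p\to0$ as $t\to0$. Multiplying the energy identity by
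$t^{1+\gamma}$ yields
\begin{equation}\label{eq:weightedenergy}
 \sup_{0<t\le1}t^{1+\gamma}\|u(t)\|_p^p+\int_0^1t^{1+\gamma}\|D^kv\|_2^2\,dt
 \le C\int_0^1t^\gamma\|u\|_p^p\,dt .
\end{equation}

\subsection{Local estimates}\label{sec:local}

Fix $\eta\in C_c^\infty(B_{3/2})$ with $0\le\eta\le1$ and $\eta=1$ on $B_1$. In
this subsection, $\iint$ denotes integration over $B_2\times(0,1)$, and
\[
 [f]_q:=\Big(\iint t^\gamma|f|^q\Big)^{1/q}.
\]
The next lemma is the central estimate. It is a linear statement, and its
essential feature is that $\theta<1$.

\begin{lemma}[Weighted duality inequality]\label{lem:hardy}
Let $[h]_{p'}<\infty$ and $z(t):=\int_0^th\,ds$. Suppose that $w:=-Lz$
satisfies $[w]_p<\infty$. Then, for every $\eps>0$,
\[
 \iint t^\gamma\eta^2wh\le\theta\,[\eta^{2/p}w]_p\,[\eta^{2/p'}h]_{p'}
 +\eps\,[w]_p[h]_{p'}+C_\eps[h]_{p'}^2 .
\]
\end{lemma}
\begin{proof}
Only values in $B_{7/4}$ are used below. After mollification in $x$, we may
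thus assume that $h\in L^1(0,1;C^{2k}(\overline B_{7/4}))$,
cf.~\eqref{eq:holder}. The asserted inequality is stable when the mollification
is removed.

The commutator $Pz:=L(\eta z)-\eta Lz$ is a differential operator of order
$2k-1$ whose coefficients are smooth and supported in $B_{3/2}$. The function
$Y:=\|D^k(\eta z)\|_2^2\ge0$ is absolutely continuous with $Y(0)=0$. Since
$L(\eta z)=-\eta w+Pz$, we have
\[
 Y=-\int\eta^2wz\,dx+\int\eta z\,Pz\,dx,\qquad
 \tfrac12Y'=-\int\eta^2wh\,dx+\int\eta h\,Pz\,dx .
\]
We multiply the second identity by $t^\gamma$, integrate by parts in time, drop
$-\frac12Y(1)$, and insert the first identity. The result is
\begin{equation}\label{eq:hardy1}
 \iint t^\gamma\eta^2wh\le-\frac\gamma2\iint t^\gamma\eta^2w\,\frac zt
 +\iint t^\gamma\eta\Big(h+\frac\gamma2\,\frac zt\Big)Pz .
\end{equation}
Now $z(x,t)/t=\int_0^1h(x,st)\,ds$. Minkowski's inequality gives Hardy's
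inequality in the form
\[
 \Big[\rho\,\frac zt\Big]_{p'}\le[\rho h]_{p'}\int_0^1s^{-(1+\gamma)/p'}\,ds
 =\frac{m+1}{1-\gamma m}\,[\rho h]_{p'}=\frac{2\theta}\gamma\,[\rho h]_{p'}
\]
for every bounded $\rho=\rho(x)$. By H\"older's inequality, the first term on
the right of~\eqref{eq:hardy1} is at most
$\theta[\eta^{2/p}w]_p[\eta^{2/p'}h]_{p'}$, and the second is at most
$2[h]_{p'}[Pz]_p$. Finally,~\eqref{eq:int1} and~\eqref{eq:holder} give
\[
 [Pz]_p\le\frac\eps2[w]_p+C_\eps\sup_{0<t<1}\|z(t)\|_{L^1(B_{7/4})}
 \le\frac\eps2[w]_p+C_\eps[h]_{p'} . \qedhere
\]
\end{proof}

For an admissible solution and $r\in\{1,2\}$, we define
\begin{align*}
 I_r&:=\int_0^1\!\!\int_{B_r}t^\gamma|u|^p\,dx\,dt,\\
 H_r&:=\sup_{0<t\le1}t^{1+\gamma}\int_{B_r}|u(t)|^p\,dx
   +\int_0^1\!\!\int_{B_r}t^{1+\gamma}|D^kv|^2\,dx\,dt .
\end{align*}
Both quantities are finite by~\eqref{eq:weightedenergy}.

\begin{lemma}[Local dual estimate]\label{lem:I}
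Let $u$ be admissible with datum $\mu$, and let $a:=|\mu|(B_2)\le1$. Then, for
every $\eps>0$,
\[
 I_1\le\eps I_2+C_\eps\big(a^{p'}+I_2^{2/p'}\big).
\]
\end{lemma}
\begin{proof}
We remove the singular datum by subtracting a linear flow with the same
scaling. Let $\nu$ be the restriction of $\mu$ to $B_2$, and set
\[
 \sigma(t):=t^{2k\beta},\qquad U(t):=e^{-\sigma(t)L}\nu,\qquad
 f(t):=\sigma'(t)\,U(t).
\]
Then $U(t)=\nu-L\int_0^tf\,ds$. The kernel of $e^{-L}$ is a Schwartz function,
so $\|U(t)\|_q\le Ca\,t^{-\alpha(1-1/q)}$ for all $q\in[1,\infty]$. We also have
$\sigma'(t)=2k\beta\,t^{-\alpha(m-1)}$ and $(m-1)p'+p'/p=m$. Therefore
\[
 \|U(t)\|_p^p\le Ca^pt^{-\alpha m},\qquad
 \|f(t)\|_{p'}^{p'}\le Ca^{p'}t^{-\alpha m}.
\]
By~\eqref{eq:gamma} and $a\le1$, it follows that
$A:=[U]_p^p+[f]_{p'}^{p'}\le Ca^{p'}$.

In $B_2$, the functions $w:=u-U$ and $h:=v-f$ satisfy $w=-L\int_0^th\,ds$, so
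Lemma~\ref{lem:hardy} applies. Set
\[
 I:=\iint t^\gamma\eta^2|u|^p,\qquad
 E:=I_2^{1/p}A^{1/p'}+A^{1/p}I_2^{1/p'}+A .
\]
Recall that $uv=|u|^p=|v|^{p'}$. The inequalities of H\"older and Minkowski
give
\begin{gather*}
 \iint t^\gamma\eta^2wh\ge I-E,\qquad
 [\eta^{2/p}w]_p[\eta^{2/p'}h]_{p'}\le I+E,\\
 [w]_p[h]_{p'}\le I_2+E,\qquad
 [h]_{p'}^2\le2I_2^{2/p'}+2A^{2/p'} .
\end{gather*}
By Young's inequality, $E\le\eps I_2+C_\eps A$. For $\eps\le1$, we arrive at
\[
 (1-\theta)I\le C\eps I_2+C_\eps\big(A+A^{2/p'}+I_2^{2/p'}\big).
\]
The claim follows from $\theta<1$, $I_1\le I$ and
$A^{2/p'}\le Ca^2\le Ca^{p'}$, after renaming $\eps$.
\end{proof}

\begin{lemma}[Local energy estimate]\label{lem:H}
Let $u$ be admissible. Then, for every $\eps>0$,
\[
 H_1\le\eps H_2+C_\eps\big(I_2+I_2^{p/2}\big).
\]
\end{lemma}
\begin{proof}
Set $e(t):=\int_{B_2}|u(t)|^p\,dx$ and $\omega:=\frac{m-1}{m+1}$, so that
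$\|v(t)\|_{L^{p'}(B_2)}^2=e(t)^{1+\omega}$. Lemma~\ref{lem:flow}(iii), the
Leibniz rule and~\eqref{eq:int2} give
\begin{align*}
 \frac1p\frac{d}{dt}\int\eta^2|u|^p\,dx+\int\eta^2|D^kv|^2\,dx
 &\le C\|D^kv\|_{L^2(B_2)}\|v\|_{H^{k-1}(B_2)}\\
 &\le\eps\|D^kv\|_{L^2(B_2)}^2+C_\eps e^{1+\omega}.
\end{align*}
We multiply by $t^{1+\gamma}$ and integrate from zero, where the boundary term
vanishes. Since $\gamma m<1$, we have $\omega(1+\gamma)<1$. Hence
$t\,e^\omega\le(t^{1+\gamma}e)^\omega\le H_2^\omega$ for $t\le1$, and
\[
 H_1\le CI_2+C\eps H_2+C_\eps H_2^\omega I_2 .
\]
Young's inequality with $1/(1-\omega)=p/2$ completes the proof.
\end{proof}

\subsection{\textit{A priori} estimates}\label{sec:apriori}

The exponent $2/p'$ in Lemma~\ref{lem:I} exceeds one because $m>1$. As a
consequence, smallness propagates from large balls to small ones.

\begin{prop}[Intrinsic local bound]\label{prop:local}
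There are constants $c_0,C>0$ with the following property. Let $u$ be
admissible with datum $\mu$, let $x_0\in\R^N$ and $R,T>0$, and suppose that
\begin{equation}\label{eq:small}
 T^{\frac1{m-1}}|\mu|(B_{2r}(x_0))\le c_0r^\kappa\qquad\text{for all }r\ge R .
\end{equation}
Then
\begin{equation}\label{eq:local}
 \frac1{R^N}\int_{B_R(x_0)}|u(T)|^p\,dx
 \le C\Big(\frac{R^{2k}}T\Big)^{\frac p{m-1}} .
\end{equation}
\end{prop}
\begin{proof}
For $j\ge0$, let $u^{(j)}$ be the rescaling~\eqref{eq:scaling} with radius
$2^jR$. Denote by $I_r^{(j)}$ and $H_r^{(j)}$ the corresponding quantities.
By~\eqref{eq:small}, the datum of $u^{(j)}$ has total variation at most $c_0$
in $B_2$. Since $u^{(j)}(x,t)=2^{2k/(m-1)}u^{(j+1)}(x/2,t)$, there is
$\Lambda=\Lambda(N,k,m)\ge1$ with
\[
 I_2^{(j)}\le\Lambda I_1^{(j+1)},\qquad H_2^{(j)}\le\Lambda H_1^{(j+1)} .
\]
Moreover, $\int_0^1t^\gamma\|u^{(j)}\|_p^p\,dt$ is a constant multiple of
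$2^{-j(N+2kp/(m-1))}$. By~\eqref{eq:weightedenergy}, both $I_1^{(j)}$ and
$H_1^{(j)}$ therefore tend to zero as $j\to\infty$.

Let $C_*$ be the constant of Lemma~\ref{lem:I} for $\eps=1/(4\Lambda)$. Choose
first $\delta\in(0,1)$ and then $c_0\in(0,1)$ such that
\[
 C_*(\Lambda\delta)^{2/p'}\le\delta/4,\qquad C_*c_0^{p'}\le\delta/2 .
\]
By Lemma~\ref{lem:I}, the bound $I_1^{(j+1)}\le\delta$ implies
$I_1^{(j)}\le\delta$. It holds for all large $j$, and hence for all $j\ge0$.
Lemma~\ref{lem:H} with $\eps=1/(2\Lambda)$ then gives
$H_1^{(j)}\le\frac12H_1^{(j+1)}+C$ for all $j\ge0$. Iteration yields
$H_1^{(0)}\le2C$. In particular, $\int_{B_1}|u^{(0)}(x,1)|^p\,dx\le2C$, which
is~\eqref{eq:local}.
\end{proof}

\begin{prop}[Global bounds]\label{prop:global}
Let $u$ be admissible with datum $\mu$. If $\mu=0$, then $u=0$. Otherwise, $u$
satisfies~\eqref{eq:dependence} and~\eqref{eq:smoothing}. In both cases,
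$\int u(t)\,dx=M$ for all $t>0$.
\end{prop}
\begin{proof}
Fix $T>0$. With the convention $\sup\emptyset=0$, define the stopping radius
\[
 r(x):=\sup\big\{r>0:\ T^{\frac1{m-1}}|\mu|(B_{2r}(x))>c_0r^\kappa\big\}.
\]
It satisfies $r(x)\le r_*:=c_0^{-1/\kappa}\ell(T)$, and~\eqref{eq:small} holds
at $x_0=x$ for every $R>r(x)$. If $r(x)=0$ and $x$ is a Lebesgue point of
$|u(T)|^p$, then letting $R\to0$ in~\eqref{eq:local} gives $u(x,T)=0$. This
settles the case $\mu=0$. If $r(x)>0$, monotonicity of
$r\mapsto|\mu|(B_{2r}(x))$ gives
\begin{equation}\label{eq:stop}
 T^{-\frac1{m-1}}r(x)^\kappa\le c_0^{-1}|\mu|(B_{2r(x)}(x)).
\end{equation}

Let $\Omega$ be a Borel set. We apply the $5r$-covering
lemma~\cite[Theorem 1.2]{Heinonen} to the balls $B_{2r(x)}(x)$ with
$x\in\Omega$ and $r(x)>0$. It provides countably many points $x_i\in\Omega$,
with $r_i:=r(x_i)>0$, such that the balls $B_{2r_i}(x_i)$ are disjoint and the
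balls $B_{10r_i}(x_i)$ cover $\{x\in\Omega:r(x)>0\}$.
From~\eqref{eq:local} with $R=10r_i$, H\"older's inequality
and~\eqref{eq:stop}, we obtain
\begin{align*}
 \int_{B_{10r_i}(x_i)}|u(T)|\,dx
   &\le CT^{-\frac1{m-1}}r_i^\kappa\le C|\mu|(B_{2r_i}(x_i)),\\
 \int_{B_{10r_i}(x_i)}|u(T)|^p\,dx
   &\le C\Big(\frac{r_i^{2k}}T\Big)^{\frac m{m-1}}T^{-\frac1{m-1}}r_i^\kappa
   \le C\Big(\frac{r_*^{2k}}T\Big)^{\frac m{m-1}}|\mu|(B_{2r_i}(x_i)).
\end{align*}
The balls $B_{2r_i}(x_i)$ are contained in $\Omega+B_{2r_*}$. Summing the first
line over $i$ proves~\eqref{eq:dependence}. Summing the second line with
$\Omega=\R^N$ proves
\begin{equation}\label{eq:Lp}
 \|u(T)\|_p^p\le C\|\mu\|^{1+2k\beta m}\,T^{-\alpha m}.
\end{equation}
By~\eqref{eq:Hk} and Lemma~\ref{lem:flow}(ii), it follows that
\begin{equation}\label{eq:vbound}
 \|v(T)\|_{H^k}\le C_{T,K}\qquad\text{whenever }\|\mu\|\le K .
\end{equation}
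Hence $\|u(1)\|_q\le C_q$ for all $q\in\mathcal Q$ if $\|\mu\|=1$. The general
case of~\eqref{eq:smoothing} reduces to this one by~\eqref{eq:scaling} with
$R=\ell(T)$.

Finally,~\eqref{eq:smoothing} with $q=m$ gives
\begin{equation}\label{eq:vL1}
 \|v(t)\|_1\le C_K\,t^{-\alpha(m-1)}\qquad\text{whenever }\|\mu\|\le K ,
\end{equation}
which is integrable at $t=0$. Thus $u(t)-\mu=-L\int_0^tv\,ds$ with
$\int_0^tv\,ds\in L^1$. Testing with $\zeta(\cdot/R)$, where
$\zeta\in C_c^\infty$ equals one near the origin, and letting $R\to\infty$
shows that $\int u(t)\,dx=M$.
\end{proof}

\begin{corollary}\label{cor:equiv}
A function is a weak solution with datum $\mu$ if and only if it is admissible
with datum $\mu$.
\end{corollary}
\begin{proof}
Admissible solutions are weak solutions by Proposition~\ref{prop:global}.
Conversely, let $u$ be a weak solution. It is regular, and hence continuous in
$L^p$ for $t>0$. By Fatou's lemma, $K:=\sup_{0<\tau<1}\|u(\tau)\|_1$ is finite.
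For $0<\tau<1$, the function $u(\tau+\cdot)$ is admissible with datum
$u(\tau)\in L^1\cap L^p$. Therefore~\eqref{eq:Lp} gives
$\|u(t)\|_p^p\le C_K(t-\tau)^{-\alpha m}$ for $t>\tau$. We let $\tau\to0$ and
use $\gamma>\alpha m-1$.
\end{proof}

\subsection{Compactness arguments and passing to the limit}\label{sec:limit}

\begin{lemma}[Compactness]\label{lem:compact}
Let $u_n$ be weak solutions with data $\mu_n$. Suppose that
$\sup_n\|\mu_n\|<\infty$, that the measures $|\mu_n|$ are tight, and that
$\mu_n\to\mu$ in $\mathcal D'$. Then there are a subsequence and a weak
solution $u$ with datum $\mu$ such that $u_n(t)\to u(t)$ in $L^q$ for every
$t>0$ and every $q\in\mathcal Q$.
\end{lemma}
\begin{proof}
By Corollary~\ref{cor:equiv}, the bounds of Proposition~\ref{prop:global} and
of its proof hold uniformly in $n$. Fix $t>0$. By~\eqref{eq:vbound} and
Rellich's theorem, every subsequence of $u_n(t)=\phi^{-1}(v_n(t))$ has a
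further subsequence converging a.e. The sequence is bounded in $L^p$, and it is
tight in $L^1$ by~\eqref{eq:dependence}. Hence $\{u_n(t)\}$ is relatively
compact in $L^1$.

For $\zeta\in C_c^\infty$, the functions $t\mapsto\int u_n(t)\zeta\,dx$ are
equicontinuous by~\eqref{eq:vL1}. We choose a subsequence along which $u_n(t)$
converges in $L^1$ for all rational $t>0$. Then $u_n(t)$ converges in
$\mathcal D'$ for all $t>0$, and by relative compactness it converges in $L^1$,
to a limit $u(t)$. For finite $q\in\mathcal Q$, convergence in $L^q$ follows by
interpolation with~\eqref{eq:smoothing} for a larger exponent. If $N<2k$, the
uniform H\"older bound implied by~\eqref{eq:vbound} gives uniform convergence.

In particular, $v_n(t)\to\phi(u(t))$ in $L^1$ for every $t>0$.
By~\eqref{eq:vL1} and dominated convergence, we can pass to the limit in
$u_n(t)=\mu_n-L\int_0^tv_n\,ds$. The limit inherits the bounds in $L^1$ and
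$L^p$, so it is a weak solution with datum $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
The properties of weak solutions follow from Corollary~\ref{cor:equiv} and
Proposition~\ref{prop:global}. For existence, let $\mu_n\in L^1\cap L^p$ be
standard mollifications of $\mu$. They satisfy $\|\mu_n\|\le\|\mu\|$, their
total variations are tight, and $\mu_n\to\mu$ in $\mathcal D'$. The functions
$S(\cdot)\mu_n$ are admissible, and hence weak solutions.
Lemma~\ref{lem:compact} provides a weak solution with datum $\mu$.
\end{proof}

\section{Uniqueness and long-time behavior}\label{sec:uniqueness}

For uniqueness, we need the following stronger form of (A1):
\begin{itemize}
\item[(B1)] The dimension satisfies $N\le2k$.
\end{itemize}
It includes the critical dimension $N=2k$, in which a point mass does not
belong to $H^{-k}$. We write $\delta_0$ for the Dirac measure at the origin.

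\begin{theorem}[Uniqueness and the Barenblatt solution]\label{thm:unique}
Let (B1) hold.
\begin{itemize}
\item[(i)] Every finite signed measure is the datum of exactly one weak
solution. Under the hypotheses of Lemma~\ref{lem:compact}, the whole sequence
converges to it.
\item[(ii)] The weak solution with datum $M\delta_0$ has the form
\[
 \Bar_M(x,t)=t^{-\alpha}F_M(xt^{-\beta}),
\]
where $F_M$ is radial, continuous and compactly supported, and
$\int F_M\,dy=M$. For $M\ne0$,
\[
 F_M(y)=\operatorname{sgn}(M)\,|M|^{2k\beta}F_1\big(|M|^{-(m-1)\beta}y\big).
\]
If $k\ge2$ and $M\ne0$, then $F_M$ changes sign.
\end{itemize}
\end{theorem}

\begin{theorem}[Long-time behavior]\label{thm:asymptotics}
Let (A1) and (A2) hold, let $u$ be a weak solution with datum $\mu$, and let
$q\in\mathcal Q$. Denote by $\mathcal S_M$ the set of weak solutions with datum
$M\delta_0$. Then
\begin{equation}\label{eq:attractor}
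 \lim_{t\to\infty}\ t^{\alpha(1-1/q)}
 \inf_{\bar u\in\mathcal S_M}\|u(t)-\bar u(t)\|_q=0 .
\end{equation}
In particular, under (B1),
\[
 \lim_{t\to\infty}\|u(t)-\Bar_M(t)\|_1=0
 \qquad\text{and}\qquad
 \lim_{t\to\infty}t^{\alpha(1-1/q)}\|u(t)-\Bar_M(t)\|_q=0
\]
for all $q\in[1,\infty)$, and also for $q=\infty$ if $N<2k$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
(i) Assumption (B1) is equivalent to $\alpha m\le1$. By
Corollary~\ref{cor:equiv} and~\eqref{eq:Lp}, every weak solution has
$t\|u(t)\|_p^p$ bounded on bounded time intervals, and satisfies
$u(t)=\mu-L\int_0^tv\,ds$. Lemma~\ref{lem:unique} therefore applies to any two
weak solutions with the same datum. Convergence of the whole sequence follows
from uniqueness of the limit.

(ii) The datum $M\delta_0$ is invariant under orthogonal transformations and
under~\eqref{eq:scaling} with $x_0=0$ and $T=R^{1/\beta}$. By uniqueness, so is
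the solution. This gives the asserted form with the radial profile
$F_M:=\Bar_M(\cdot,1)$. The dependence on $M$ follows from~\eqref{eq:scaling}
with $T=1$ and from the symmetry $u\mapsto-u$. By
Theorem~\ref{thm:existence}, the profile has mass $M$, has compact support, and
lies in $L^q$ for all $q<\infty$. It solves
\[
 L\phi(F_M)=\beta\,\nabla\cdot(yF_M).
\]
Elliptic regularity gives $\phi(F_M)\in W^{2k-1,q}_{\rm loc}$ for all
$q<\infty$, so $F_M$ is continuous. If $k\ge2$, then $L|x|^2=0$. Testing the
equation with a function that equals $|x|^2$ on a large ball shows that
$\int|y|^2F_M\,dy=0$. As $F_M\not\equiv0$ for $M\ne0$, it changes sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymptotics}]
Let $t_n\to\infty$, and set
\[
 u_n(x,t):=t_n^\alpha\,u(t_n^\beta x,t_nt).
\]
This is a weak solution whose datum $\mu_n$ is the image of $\mu$ under
$x\mapsto t_n^{-\beta}x$. We have $\|\mu_n\|=\|\mu\|$, the measures $|\mu_n|$
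are tight, and $\mu_n\to M\delta_0$ in $\mathcal D'$. By
Lemma~\ref{lem:compact}, a subsequence satisfies $u_n(1)\to u_*(1)$ in $L^q$
for some $u_*\in\mathcal S_M$. The function
$\bar u_n(x,t):=t_n^{-\alpha}u_*(t_n^{-\beta}x,t/t_n)$ also belongs to
$\mathcal S_M$, and
\[
 t_n^{\alpha(1-1/q)}\|u(t_n)-\bar u_n(t_n)\|_q=\|u_n(1)-u_*(1)\|_q\to0 .
\]
Since the sequence $t_n$ was arbitrary,~\eqref{eq:attractor} follows. Under
(B1), Theorem~\ref{thm:unique} gives $\mathcal S_M=\{\Bar_M\}$.
\end{proof}

As a last step, we observe that the rates in Theorem~\ref{thm:existence} are
attained in the whole range (A1).

\begin{corollary}[Sharpness of the rates]
Let (A1) and (A2) hold, let $u$ be a weak solution, and let $q\in\mathcal Q$.
If $M=0$, then $t^{\alpha(1-1/q)}\|u(t)\|_q\to0$ as $t\to\infty$. If $M\ne0$,
then
\[
 \liminf_{t\to\infty}t^{\alpha(1-1/q)}\|u(t)\|_q>0
 \qquad\text{and}\qquad
 \inf_{t>0}\,t^{-\alpha}\,|\supp u(t)|>0 .
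\]
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:existence}, we have $\mathcal S_0=\{0\}$. For $M\ne0$,
every $\bar u\in\mathcal S_M$ has mass $M$ and is supported, at time $t$, in a
ball of radius $C(|M|^{m-1}t)^\beta$. H\"older's inequality bounds
$t^{\alpha(1-1/q)}\|\bar u(t)\|_q$ from below, uniformly in $\bar u$ and $t$.
The statements about $\|u(t)\|_q$ now follow from~\eqref{eq:attractor}. The
last one follows from $|M|\le\|u(t)\|_p|\supp u(t)|^{1/p'}$
and~\eqref{eq:Lp}.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

For $N\le2k$, the higher-order porous medium equation is well posed for finite
signed measures, and a single self-similar solution governs the long-time
behavior for each mass. This includes the fourth-order equation in all physical
dimensions and for all $m>1$. The comparison principle is replaced by the
domain of dependence inequality~\eqref{eq:dependence}, which uses only the
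gradient flow structure, scaling and interior elliptic estimates.

Our results in higher dimensions are partial. For $2k<N<6k(m+1)/(m+3)$, we
obtain existence, the $L^1$ bound, the sharp rates, and attraction by the set
of source-type solutions. We do not prove that this set is a single point, or
that its elements are self-similar. The threshold in (A1) comes from the
constant in Hardy's inequality, and we do not know whether the $L^1$ bound
persists beyond it for $k\ge2$. Boundedness of general solutions for $N\ge2k$
is also left open.

\end{document}
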